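\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsthm,amsmath,lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ltriangle}{\trianglelefteq}
\newcommand{\rtriangle}{\trianglerighteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[On designs of perfect matchings]{On designs of perfect matchings:\\ a short proof of the Bamberg--Klawuhn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg and Klawuhn characterised the $\lambda$-factorisations of $K_{2n}$ as Delsarte designs in the perfect matching association scheme. Their proof rests on a positivity theorem for Jack symmetric functions. We give a short proof that needs neither symmetric functions nor zonal spherical functions. Both implications come from a single inner product, which is the mean of a product of determinants. In one case a determinant has two equal columns, and in the other the product can be made a non-zero square.
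\end{abstract}

\maketitle

\section{Introduction}

A 1-factorisation of $K_{2n}$ is a set of perfect matchings that covers each edge once. Covering pairs of disjoint edges evenly leads to the hyperfactorisations of Jungnickel and Vanstone \cite{JV}, and larger sets of disjoint edges appear in the partition systems of Cameron \cite{Cam}. Bamberg and Klawuhn \cite{BK} brought these objects under one definition. For a partition $\lambda$ of $n$, a \emph{$\lambda$-factorisation} is a non-empty set of perfect matchings such that all partitions of the vertex set into parts of sizes $2\lambda_1,2\lambda_2,\ldots$ are refined by equally many of its members. Their main theorem \cite[Theorem 1.1]{BK}, a counterpart of a theorem of Martin and Sagan \cite{MS} on permutations, identifies these sets as designs in the sense of Delsarte \cite{Del}.

\begin{Theorem}[Paraphrase of Theorem \ref{theorem:main}]
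The $\lambda$-factorisations are exactly the non-empty sets of perfect matchings whose dual distribution vanishes at every partition $\mu\neq(n)$ that dominates $\lambda$.
\end{Theorem}

The task is to decide in which eigenspaces the set of matchings refining a fixed set partition has a non-zero component. The difficult half is that \emph{every} $\mu$ dominating $\lambda$ occurs. The proof in \cite{BK}, which is the only earlier one known to us, writes the dual eigenvalues in terms of zonal spherical functions. Two double coset computations then lead to a coefficient of a zonal polynomial, and its positivity is quoted from the theory of Jack symmetric functions \cite[Ch.~VI (10.13), (10.15)]{Mac}.

In Section \ref{section:designs}, we replace all of these steps by one identity (Lemma \ref{lem:det}), which is obtained by counting matchings and expanding a determinant. Beyond the definition of the scheme and basic representation theory, the only result quoted without proof is that Specht modules are irreducible.

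The ingredients have a history. The vectors $w_t$ below appear in the work of McGovern and Pfeiffer \cite[Lemma 3.1]{MP}, who show that they are non-zero; this amounts to the case $\mu=\lambda$ of the difficult half. Doubling a vector so that an inner product becomes a sum of squares is the idea by which B\"urgisser, Christandl and Ikenmeyer \cite{BCI} proved Weintraub's conjecture on plethysms. The link between matchings and Gaussian moments goes back to Isserlis \cite{Iss}, and averages of products of minors are familiar from the integral representation of zonal polynomials \cite[\S3.3]{Tak}. Our contribution is to combine these ideas into a direct proof for all pairs $\lambda,\mu$.

\section{Preliminaries}

We recall one fact about partitions and one about the symmetric group. Throughout, $n\ge2$ and $[n]=\{1,\ldots,n\}$.

\subsection{Partitions}

Partitions are padded with zeros, and $2\lambda=(2\lambda_1,2\lambda_2,\ldots)$. For partitions of the same size, $\lambda\ltriangle\mu$ means that $\lambda_1+\cdots+\lambda_k\le\mu_1+\cdots+\mu_k$ for all $k$. The \emph{shape} of a set partition is the partition formed by the sizes of its parts.

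A \emph{filling} of $\mu$ puts a positive integer into each box of the Young diagram of $\mu$. It has \emph{content} $\nu$ if each $j$ is used $\nu_j$ times, and it is \emph{proper} if no column contains a repeated entry. The following is a form of the Gale--Ryser theorem \cite{Gale,Ryser}. We include the usual exchange argument (cf.\ \cite{Krause}).

\begin{Lemma}\label{lem:filling}
Let $\lambda$ and $\mu$ be partitions of the same size. Then $\mu$ has a proper filling of content $\lambda$ if and only if $\lambda\ltriangle\mu$.
\end{Lemma}

\begin{proof}
A column of a proper filling has no more entries from $[k]$ than it has boxes in the first $k$ rows. Summing over the columns gives $\lambda\ltriangle\mu$.

Conversely, let $\lambda\ltriangle\mu$ and start by filling row $i$ with the entry $i$, for each $i$. This filling is proper, and its content $\nu$ satisfies
\begin{equation}\label{eqn:sums}
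\nu_1+\cdots+\nu_k\ge\lambda_1+\cdots+\lambda_k\quad\text{for all }k.
\end{equation}
While $\nu\ne\lambda$, take the least $i$ with $\nu_i>\lambda_i$ and the least $j$ with $\nu_j<\lambda_j$. Then $i<j$ by \eqref{eqn:sums}, so $\nu_i>\lambda_i\ge\lambda_j>\nu_j$. Hence some column contains $i$ but not $j$, and we change that $i$ to $j$. The filling stays proper, and \eqref{eqn:sums} persists because it was strict for $i\le k<j$. Each step decreases $\sum_k|\nu_k-\lambda_k|$, so we reach $\nu=\lambda$.
\end{proof}

\subsection{Specht modules}

A \emph{colouring} is a map $q\colon[2n]\to[n]$, and its \emph{content} is $(|q^{-1}(1)|,|q^{-1}(2)|,\ldots)$. The group $S_{2n}$ acts on colourings by $\sigma q=q\circ\sigma^{-1}$. For $\mu\vdash n$, let $M^{2\mu}$ be the complex permutation module whose basis consists of the colourings of content $2\mu$, also known as tabloids.

A \emph{tableau} $t$ of shape $2\mu$ places the elements of $[2n]$ bijectively in the boxes of the Young diagram of $2\mu$. Let $r_t$ be the colouring that sends each element to the number of its row, and let $C_t\le S_{2n}$ be the subgroup fixing each column setwise. The \emph{Specht module} $S^{2\mu}$ is the span of the vectors
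\[
e_t=\sum_{\sigma\in C_t}\sgn(\sigma)\,(r_t\circ\sigma)\in M^{2\mu},
\]
where $t$ runs over the tableaux of shape $2\mu$. The modules $S^{2\mu}$ are irreducible and pairwise non-isomorphic \cite[Theorem 2.4.6]{Sagan}.

\section{The perfect matching association scheme}

Let $X$ be the set of perfect matchings of the complete graph on $[2n]$. Let $\C(X)$ be the permutation module of complex vectors indexed by $X$, with the standard inner product $\langle\cdot,\cdot\rangle$. The relations of the scheme are the orbits of $S_{2n}$ on $X\times X$. There is one for each $\rho\vdash n$, consisting of the pairs of matchings whose union has components with $2\rho_1,2\rho_2,\ldots$ vertices. The eigenspaces of the scheme, with their labels, are given by the orthogonal decomposition
\begin{equation}\label{eqn:decomposition}
\C(X)=\bigoplus_{\mu\vdash n}V_\mu,\qquad V_\mu\cong S^{2\mu};
\end{equation}
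see \cite[Ch.~VII.2]{Mac} or Remark \ref{rem:decomposition}. The space $V_{(n)}$ consists of the constant vectors. As the summands are irreducible and pairwise non-isomorphic, every submodule of $\C(X)$ is the sum of some of them.

Write $E_\mu$ for the orthogonal projection onto $V_\mu$, and $\one_D$ for the characteristic vector of a non-empty set $D\subseteq X$. The \emph{dual distribution} of $D$ is given by
\begin{equation}\label{eqn:dual}
a'_\mu=\frac{|X|}{|D|}\,\one_D^\top E_\mu\one_D=\frac{|X|}{|D|}\,\|E_\mu\one_D\|^2 .
\end{equation}

\section{Designs}\label{section:designs}

A matching \emph{refines} a set partition of $[2n]$ if each of its edges lies within a part.

\begin{Definition}[\cite{BK}]
Let $\lambda\vdash n$. A non-empty set $D\subseteq X$ is a \emph{$\lambda$-factorisation} if, for some $c>0$, each set partition of $[2n]$ of shape $2\lambda$ is refined by exactly $c$ members of $D$.
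\end{Definition}

\begin{Theorem}[Bamberg and Klawuhn \cite{BK}]\label{theorem:main}
Let $\lambda\vdash n$. A non-empty set $D\subseteq X$ with dual distribution $(a'_\mu)_{\mu\vdash n}$ is a $\lambda$-factorisation if and only if $a'_\mu=0$ whenever $\lambda\ltriangle\mu\ne(n)$.
\end{Theorem}

\subsection{Antidesigns}

For a colouring $p$, let $f_p\in\C(X)$ be the characteristic vector of the set of matchings that refine the partition into colour classes of $p$. When $p$ has content $2\lambda$, these sets are the antidesigns used in \cite{BK}. We test them against the vectors
\[
w_t=\sum_{\sigma\in C_t}\sgn(\sigma)\,f_{r_t\circ\sigma},
\]
where $t$ is a tableau of shape $2\mu$. The map $q\mapsto f_q$ extends to a module homomorphism $M^{2\mu}\to\C(X)$ that sends $e_t$ to $w_t$. By Schur's lemma, the span $W_\mu$ of the vectors $w_t$ is therefore either $0$ or $V_\mu$.

If $z$ is a real standard normal random variable, then $\Ex[z^k]$ is the number of perfect matchings of a $k$-set. Indeed, both sequences satisfy $b_0=1$, $b_1=0$ and $b_k=(k-1)b_{k-2}$, the first by integration by parts. Let $z_{ij}$, for $i,j\in[n]$, be independent copies of $z$.

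\begin{Lemma}\label{lem:det}
Let $t$ be a tableau of shape $2\mu$ and let $p$ be a colouring. For a column $K$ of $t$ with entries $x_1,\ldots,x_h$ from top to bottom, put $\Delta_K=\det\bigl(z_{i,p(x_k)}\bigr)_{i,k\in[h]}$. Then
\[
\langle w_t,f_p\rangle=\Ex\Bigl[\,\prod_K\Delta_K\Bigr],
\]
where the product runs over the columns of $t$.
\end{Lemma}

\begin{proof}
For any colouring $q$, the inner product $\langle f_q,f_p\rangle$ counts the ways to choose a perfect matching on each of the sets $q^{-1}(i)\cap p^{-1}(j)$. By independence,
\[
\langle f_q,f_p\rangle=\prod_{i,j\in[n]}\Ex\Bigl[z_{ij}^{\,|q^{-1}(i)\cap p^{-1}(j)|}\Bigr]=\Ex\Bigl[\,\prod_{x\in[2n]}z_{q(x),p(x)}\Bigr].
\]
An element $\sigma\in C_t$ is a choice, for each column $K=(x_1,\ldots,x_h)$, of a permutation $\pi\in S_h$ with $\sigma(x_k)=x_{\pi(k)}$, and then $r_t(\sigma(x_k))=\pi(k)$. Putting $q=r_t\circ\sigma$ and summing with signs gives
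\[
\langle w_t,f_p\rangle=\Ex\Bigl[\,\prod_K\sum_{\pi\in S_h}\sgn(\pi)\prod_{k=1}^h z_{\pi(k),p(x_k)}\Bigr]=\Ex\Bigl[\,\prod_K\Delta_K\Bigr].\qedhere
\]
\end{proof}

\begin{Theorem}\label{theorem:span}
Let $\lambda\vdash n$, and let $U_\lambda$ be the span of the vectors $f_p$ with $p$ of content $2\lambda$. Then $U_\lambda=\bigoplus_{\mu\rtriangle\lambda}V_\mu$.
\end{Theorem}

\begin{proof}
Since $U_\lambda$ is a submodule, it is the sum of those $V_\mu$ to which it is not orthogonal.

Suppose that $\lambda\ltriangle\mu$. Take a proper filling of $\mu$ of content $\lambda$ (Lemma \ref{lem:filling}) and write each column twice. The result is a proper filling of $2\mu$ of content $2\lambda$. Let $t$ be any tableau of shape $2\mu$, and let $p(x)$ be the entry of this filling in the box occupied by $x$. The determinants $\Delta_K$ now come in equal pairs, and each is a non-zero polynomial because the entries of its matrix are distinct variables. Hence $\prod_K\Delta_K=F^2$ for a non-zero real polynomial $F$ in the $z_{ij}$. As the Gaussian density is positive everywhere,
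\[
\langle w_t,f_p\rangle=\Ex[F^2]>0.
\]
Thus $W_\mu=V_\mu$, and this space is not orthogonal to $U_\lambda$. The choice $\lambda=\mu$ shows that $W_\mu=V_\mu$ for every $\mu\vdash n$.

Suppose instead that $\mu$ does not dominate $\lambda$, so that $2\mu$ does not dominate $2\lambda$. Take any tableau $t$ of shape $2\mu$ and any colouring $p$ of content $2\lambda$. By Lemma \ref{lem:filling}, some column $K$ of $t$ contains two elements of the same colour. The matrix defining $\Delta_K$ then has two equal columns, so $\langle w_t,f_p\rangle=0$. Hence $V_\mu=W_\mu$ is orthogonal to $U_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $p$ run over the colourings of content $2\lambda$, and put
\[
v=\one_D-\frac{|D|}{|X|}\one_X=\sum_{\mu\ne(n)}E_\mu\one_D.
\]
The number $\langle\one_X,f_p\rangle$ is positive and independent of $p$. So if $v\perp U_\lambda$, then $\langle\one_D,f_p\rangle$ is a positive constant, which says that $D$ is a $\lambda$-factorisation. Conversely, if $D$ is a $\lambda$-factorisation, then the numbers $\langle v,f_p\rangle$ are all equal. Their sum is $0$, because $\sum_pf_p$ is invariant under $S_{2n}$ and hence a constant vector. So $v\perp U_\lambda$.

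By Theorem \ref{theorem:span}, $v\perp U_\lambda$ holds exactly when $E_\mu\one_D=0$ for all $\mu$ with $\lambda\ltriangle\mu\ne(n)$. By \eqref{eqn:dual}, this is the stated condition.
\end{proof}

\begin{Remark}\label{rem:decomposition}
The same computation proves \eqref{eqn:decomposition}. The inequality $\langle w_t,f_p\rangle>0$ was obtained without it, and for $\lambda=\mu$ it shows that $S^{2\mu}$ occurs in $\C(X)$. The squares of the multiplicities of all irreducible constituents of $\C(X)$ add up to the number of orbits on $X\times X$, which is the number of partitions of $n$. So each $S^{2\mu}$ occurs once, and there are no other constituents.
\end{Remark}

\section{An example for small $n$}

Let $n=4$, $\lambda=(2,2)$ and $\mu=(3,1)$. A proper filling of $\mu$ of content $\lambda$, its double, and a tableau $t$ are
\[
\begin{matrix}1&1&2\\2&&\end{matrix}\qquad\qquad
\begin{matrix}1&1&1&1&2&2\\2&2&&&&\end{matrix}\qquad\qquad
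\begin{matrix}1&2&3&4&5&6\\7&8&&&&\end{matrix}
\]
respectively. The colour classes of $p$ are $\{1,2,3,4\}$ and $\{5,6,7,8\}$, and the polynomial is $F=(z_{11}z_{22}-z_{12}z_{21})z_{11}z_{12}$. Therefore
\[
\Ex[F^2]=\Ex[z_{11}^4z_{12}^2z_{22}^2]-2\,\Ex[z_{11}^3z_{12}^3z_{21}z_{22}]+\Ex[z_{11}^2z_{12}^4z_{21}^2]=3-0+3=6.
\]
For a direct count, let $g_{ab}$ be the characteristic vector of the matchings containing the edge $\{a,b\}$, so that $w_t=g_{78}-g_{18}-g_{27}+g_{12}$. Of the nine matchings in the support of $f_p$, three contain $\{7,8\}$, three contain $\{1,2\}$, and none contains $\{1,8\}$ or $\{2,7\}$. This confirms that $\langle w_t,f_p\rangle=6$.

For $\mu=(2,1,1)$ and $\mu=(1,1,1,1)$, the first column has more boxes than there are colours, so its determinant vanishes. Altogether, $U_{(2,2)}=V_{(4)}\oplus V_{(3,1)}\oplus V_{(2,2)}$.

\end{document}
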